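\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Imaginary}{Im}
\DeclareMathOperator{\Real}{Re}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oV}{\overline{V}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\lv}{\lvert}
\newcommand{\rv}{\rvert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[CR Three-Manifolds with a Circle Action]{Embedding and Filling CR Three-Manifolds with a Circle Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

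\begin{abstract}
We give a necessary and sufficient condition for a closed strictly pseudoconvex CR three-manifold with a CR circle action to be embeddable.  The action need not be transverse or free.  We also show that every such manifold, embeddable or not, is the pseudoconcave boundary of a compact complex surface.  As an application, we show that a circle action on a contact three-manifold forces all invariant CR structures to be embeddable exactly when its contact Hamiltonian does not change sign.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A closed strictly pseudoconvex CR three-manifold has a convex side and a concave side, and one can ask whether it bounds a compact complex surface on either of them.  On the convex side this is the embedding problem.  This paper answers both questions for all CR three-manifolds which have a continuous symmetry.

We first fix notation.  Let $(M^3,H,J)$ be a smooth, closed, connected, strictly pseudoconvex CR manifold, and let $\theta$ be a contact form with $\ker\theta=H$ and $d\theta(Y,JY)>0$ for nonzero $Y\in H$.  We write $Z_{\bar1}$ for a local frame of the $-i$-eigenspace of $J$.  A function $f$ is CR if $Z_{\bar1}f=0$, and $M$ is embeddable if finitely many smooth CR functions embed it in a complex Euclidean space.  On a complex manifold we set $d^cf=-df\circ J$.

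Suppose that $S^1$ acts effectively on $M$ by CR automorphisms, and let $X$ generate the flow $x\mapsto e^{it}x$.  A function $f$ has \emph{weight $k$} if $Xf=ikf$.  We average $\theta$ to make it invariant and set
\[ u=\theta(X), \qquad M_\pm=\{\pm u>0\}, \qquad Z=\{u=0,\ X\neq0\} . \]
The function $u$ is the contact Hamiltonian, and its sign does not depend on $\theta$.  The action is \emph{transverse} if $u$ has no zeros.  In general the zero set of $u$ consists of circles of fixed points and of $Z$, which is a union of tori separating $M_+$ from $M_-$; see Lemma~\ref{lem:model}.  Since $X$ is transverse to $H$ on $M_\pm$, the orbit spaces
\[ \Sigma_\pm=M_\pm/S^1 \]
are Riemann surfaces.  They meet in $M/S^1$ along the union of circles $\Gamma=Z/S^1$.  We identify invariant functions with functions on the orbit space.

Embeddability is equivalent to $\bar\partial_b$ having closed range~\cite{Boutet,Kohn}.  It follows from positivity of the CR Yamabe constant together with nonnegativity of the CR Paneitz operator~\cite{CCY}, and it implies the latter condition~\cite{Takeuchi}.  For small deformations of the sphere there are explicit criteria~\cite{Bland,BurnsEpstein}.  In the presence of symmetry, the basic result is the theorem of Epstein~\cite{Epstein} and Lempert~\cite{Lempert1992} that $M$ is embeddable if it has a transverse CR circle action.  Transversality cannot simply be dropped.  The non-embeddable spheres of Rossi~\cite{Rossi} are invariant under $SU(2)$, and the non-embeddable tori of Barrett~\cite{Barrett} and of Ho and Takeuchi~\cite{HoTakeuchi} also have circle symmetries.  This leaves the problem of deciding embeddability for an arbitrary circle action.

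The second question concerns \emph{concave fillings}.  By this we mean a compact four-manifold with an integrable almost complex structure, smooth up to the boundary, whose boundary is strictly pseudoconcave and CR equivalent to $M$.  Embeddable CR manifolds have concave fillings~\cite{Lempert1995}.  So do small deformations of the boundary of a concave filling, under a cohomological hypothesis~\cite{Kiremidjian}.  Kasuya and Zuddas~\cite{KasuyaZuddas} showed that every closed cooriented contact three-manifold has a concave filling for \emph{some} compatible CR structure.  Here the CR structure is prescribed.

Our criterion is stated in terms of the following function.

\begin{defn}
\label{defn:clutching}
Suppose that $u$ changes sign and that the action has no fixed points.  Let $h_\pm$ be smooth CR functions of weight one on $\oM_\pm=M_\pm\cup Z$ which have no zeros on $Z$.  The associated \emph{clutching function} is
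\[ c=h_+/h_-\colon\Gamma\to\bC^\ast . \]
\end{defn}

Such functions $h_\pm$ always exist by Lemma~\ref{lem:half}.  Any choice of them may be used in our main result.

\begin{thm}
\label{thm:embed}
Let $(M^3,H,J)$ be a closed connected strictly pseudoconvex CR manifold with an effective CR circle action.  If $u$ does not change sign, then $M$ is embeddable.  If $u$ changes sign, then $M$ is embeddable if and only if the following conditions hold.
\begin{enumerate}
\item The action has no fixed points.
\item The identity map of $\Gamma$ extends continuously to a biholomorphism $\sigma\colon\Sigma_+\to\Sigma_-$.
\item The clutching function extends continuously to a meromorphic function $c$ on $\Sigma_+$, and there is a constant $C$ such that, away from the poles of $c$,
\begin{equation}
\label{eqn:bound}
\lv c\rv\,\bigl(\lv h_-\rv\circ\sigma\bigr)\leq C\lv h_+\rv .
\end{equation}
\end{enumerate}
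\end{thm}

\begin{remark}
If the action is free, then $h_\pm$ can be chosen without zeros, and condition (3) says that $c$ extends holomorphically.  For example, let $S^1$ act on the unit sphere in $\bC^2$ by $(e^{it}z_1,e^{-it}z_2)$.  Then $z_1z_2$ identifies both $\Sigma_+$ and $\Sigma_-$ with the same disc, and the choice $h_+=z_1$, $h_-=1/z_2$ gives $c=z_1z_2$.  In general \eqref{eqn:bound} compares orders of vanishing at finitely many points.  It corresponds to the inequality between rational divisors in the description of affine $\bC^\ast$-surfaces by Flenner and Zaidenberg~\cite{FlennerZaidenberg}.
\end{remark}

On the concave side there is no obstruction.

\begin{thm}
\label{thm:concave}
Every closed connected strictly pseudoconvex CR three-manifold with an effective CR circle action has a concave filling to which the action extends.
\end{thm}

By a theorem of Schoen~\cite{Schoen}, the CR automorphism group of $M$ is a compact Lie group unless $M$ is the standard sphere.  Hence Theorems~\ref{thm:embed} and~\ref{thm:concave} apply whenever this group is infinite.  They make no claim about CR structures without symmetry.

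As an application, we find the exact range of validity of the theorem of Epstein and Lempert.

\begin{cor}
\label{cor:sharp}
Let $S^1$ act effectively on a closed connected cooriented contact three-manifold $(M,H)$, preserving $H$.  If $u$ does not change sign, then every invariant CR structure on $(M,H)$ is embeddable.  If $u$ changes sign, then the non-embeddable structures are $C^\infty$-dense among the invariant ones.
\end{cor}

Two earlier ideas enter the proofs.  On invariant functions, $Z_{\bar1}$ is a vector field of Mizohata type along $\Gamma$.  Solving such an equation separately on the two sides of its degeneracy curve, and then comparing the solutions, is due to Treves~\cite{Treves} and Sj\"ostrand~\cite{Sjostrand}; Jacobowitz~\cite{Jacobowitz} studied the global version on surfaces.  The necessity in Theorem~\ref{thm:embed} is proved by following analytic annuli through the filling, in the spirit of the argument with analytic discs in~\cite{Barrett}.

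\section{The proof of Theorem~\ref{thm:embed}}
\label{sec:embed}

We first show that each closure $\oM_\pm$ is embedded by CR functions whose weights have the sign $\pm$ or are zero.  Conditions (1)--(3) allow us to continue these functions to the other half of $M$.  For the converse, we recover $\sigma$ and $c$ from the complex orbits in the Stein filling.

We begin with the transverse region.  Let $P_\pm=M_\pm\times\bR$, with coordinate $r$ on the second factor, and extend $J$ by $JX=-\partial_r$.  This structure is integrable because $X$ preserves $H$ and $J$.  The group $\bC^\ast$ acts holomorphically and properly, with finite isotropy, by $e^{s+it}(x,r)=(e^{it}x,r+s)$.  A function $f$ of weight $k$ is CR if and only if $e^{kr}f$ is holomorphic.  Linearizing the isotropy group on a transverse disc $\Delta$, we see that each $\bC^\ast$-orbit has a neighborhood of the form
\begin{equation}
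\label{eqn:slice}
(\bC^\ast\times\Delta)/\bZ_m, \qquad \xi\cdot(\lambda,z)=(\xi\lambda,\xi^qz) \quad\text{for $\xi^m=1$},
\end{equation}
where $q$ is prime to $m$ and $\bC^\ast$ acts on $\lambda$.  Thus $z^m$ is a coordinate on $\Sigma_\pm$.  The CR functions of weight $k$ correspond to the functions $\lambda^kz^jg(z^m)$ with $g$ holomorphic, where $0\leq j<m$ and $k+qj\equiv0\pmod m$.  In particular, they are the sections of a holomorphic line bundle $\mL_k$ on $\Sigma_\pm$.  Moreover, a bounded CR function of weight $k$ on a punctured neighborhood of an orbit extends smoothly across that orbit.

If $h$ is a CR function of weight one on an invariant open subset of $M_\pm$, then $d\arg h=u^{-1}\theta+d^c\log\lv h\rv$ away from the zeros of $h$.  Here $d^c$ is taken on $\Sigma_\pm$.  Therefore
\begin{equation}
\label{eqn:curvature}
dd^c\log\lv h\rv=-u^{-1}d\theta \quad\text{on $H$} .
\end{equation}
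So $\log\lv h\rv$ is strictly superharmonic on $\Sigma_+$ and strictly subharmonic on $\Sigma_-$, away from the zeros of $h$.  Since $r+\log\lv h\rv$ is pluriharmonic, the concave side of $M_\pm=\{r=0\}$ in $P_\pm$ is $\{\pm r>0\}$.

We next describe $M$ near the zeros of $u$.  A function is \emph{flat} along a set if it vanishes there to infinite order.

\begin{lem}
\label{lem:model}
Let $N$ be a component of $\{u=0\}$.  On an invariant neighborhood $U$ of $N$ there are a smooth invariant map $\zeta\colon U\to\bC/2\pi\bZ$ and a smooth function $\eta$ of weight $\varepsilon\in\{1,-1\}$ such that $Z_{\bar1}\zeta$ and $Z_{\bar1}\eta$ are flat along $N$, and such that $(\Real\zeta,\eta)$ is a diffeomorphism onto an open subset of $(\bR/2\pi\bZ)\times\bC$.  Moreover, one of the following holds for a smooth invariant function $a>0$.
\begin{enumerate}
\item $N=\{\lv\eta\rv=1\}$ is a torus on which the action is free, $\varepsilon=1$, the function $u$ has the sign of $\log\lv\eta\rv$, and $\Imaginary\zeta=a\,(\log\lv\eta\rv)^2$.
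\item $N=\{\eta=0\}$ is a circle of fixed points, $\varepsilon u>0$ on $U\setminus N$, and $\Imaginary\zeta=a\lv\eta\rv^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Invariance of $\theta$ gives $du=-d\theta(X,\cdot)$.  The action preserves a Riemannian metric and the Reeb field.  Hence the isotropy group of any point $x$ acts faithfully on $H_x$.

It follows that the fixed set is a union of circles transverse to $H$, along each of which $S^1$ acts on $H$ with a weight $\varepsilon=\pm1$.  Let $N$ be such a circle.  Choose coordinates $(y,v)\in(\bR/2\pi\bZ)\times\bC$ near $N=\{v=0\}$, with $y$ invariant and $v$ of weight $\varepsilon$, in which
\[ Z_{\bar1}=\partial_{\bar v}+O(\lv v\rv)\,\partial_v+O(\lv v\rv)\,\partial_y . \]
The formula for $du$ shows that $\varepsilon u$ is comparable to $\lv v\rv^2$.  Suppose that $Z_{\bar1}f=p+O(\lv v\rv^{j+1})$, where $p$ is a homogeneous polynomial of degree $j$ in $(v,\bar v)$ with coefficients smooth in $y$.  Subtracting from $f$ a homogeneous $\bar v$-primitive of $p$ gives $Z_{\bar1}f=O(\lv v\rv^{j+1})$.  We start from $y$ and $v$, iterate, apply Borel's lemma, and project to the appropriate weight.  This gives $\zeta=y+O(\lv v\rv^2)$ and $\eta=v+O(\lv v\rv^2)$ with $Z_{\bar1}\zeta$ and $Z_{\bar1}\eta$ flat.  The invariant function $\Imaginary\zeta$ vanishes on $N$, so it equals $a\lv\eta\rv^2$ with $a$ smooth.

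At a point of $Z$, the vector $X$ is a nonzero element of $H$.  The isotropy group fixes $X$ and $JX$, so it is trivial, and $du(JX)<0$.  By the previous paragraph $Z$ is closed.  Thus each component $N$ of $Z$ is a torus with a free action.  Choose an invariant map $y\colon N\to\bR/2\pi\bZ$ which parametrizes the orbits, and a function $\eta_0\colon N\to S^1$ of weight one.  Since $Z_{\bar1}u\neq0$ on $N$, the equation $Z_{\bar1}f=0$ has a unique formal solution along $N$ with given values on $N$.  By Borel's lemma and averaging, $y$ and $\eta_0$ extend to $\zeta$ and $\eta$ with $Z_{\bar1}\zeta$ and $Z_{\bar1}\eta$ flat.  Along $N$ we have
\[ (JX)\zeta=iX\zeta=0, \qquad (JX)\eta=iX\eta=-\eta . \]
Hence $\log\lv\eta\rv$ is a defining function for $N$ with the sign of $u$, and $\Imaginary\zeta=a(\log\lv\eta\rv)^2$ with $a$ smooth.

In both cases $(\Real\zeta,\eta)$ are coordinates near $N$, and $(\zeta,\eta)$ is an embedding which is CR to infinite order along $N$.  Its image is therefore Levi nondegenerate along $N$.  The Levi form there is a constant multiple of $a$, so $a\neq0$ near $N$.  Replacing $\zeta$ by $-\zeta$ if necessary, we get $a>0$.
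\end{proof}

We now correct $\zeta$ and $\eta$ on each side of $N$ separately.  Fix a sign for which $U_\pm=U\cap M_\pm$ is nonempty.  After shrinking $U$, the map $\zeta$ identifies $U_\pm/S^1$ with the annulus $\{0<\Imaginary\zeta<\delta\}$.  Both $\lv Z_{\bar1}\bar\zeta\rv$ and $(\Imaginary\zeta)^{1/2}$ are comparable to the distance from $N$.  Hence the invariant functions
\begin{equation}
\label{eqn:munu}
\mu_\pm=\frac{Z_{\bar1}\zeta}{Z_{\bar1}\bar\zeta}, \qquad \nu_\pm=\frac{Z_{\bar1}\eta}{\eta\,Z_{\bar1}\bar\zeta}
\end{equation}
on $U_\pm$ are smooth functions of $\zeta$, all of whose derivatives tend to zero as $\Imaginary\zeta\to0$.  Extend them by zero to $\{\Imaginary\zeta\leq0\}$.  For $\delta$ small, the vector field
\[ L_\pm=\partial_{\bar\zeta}+\mu_\pm\partial_\zeta \]
defines a smooth complex structure on the annulus $A_N=\{\lv\Imaginary\zeta\rv<\delta\}$.  Since $Z_{\bar1}(g\circ\zeta)=(Z_{\bar1}\bar\zeta)\,L_\pm g$, it agrees with that of $\Sigma_\pm$ where $\Imaginary\zeta>0$.  The $\bar\partial$-equation is solvable on an open Riemann surface, so there is a smooth $\gamma_\pm$ on $A_N$ with $L_\pm\gamma_\pm=-\nu_\pm$.  Then
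\[ w_\pm=\eta\,e^{\gamma_\pm(\zeta)} \]
is smooth on $U$, has weight $\varepsilon$, and is CR on $U_\pm$.

Attaching the annuli $A_N$ to $\Sigma_\pm$ gives a Riemann surface $\hS_\pm$, in which $\Sigma_\pm$ is a smoothly bounded domain with closure $\oM_\pm/S^1$.  We extend $\mL_k$ to $\hS_\pm$ by declaring $w_\pm^{\varepsilon k}$ to be a frame over $A_N$.

\begin{lem}
\label{lem:half}
Suppose that $u$ has a zero, and fix a sign for which $M_\pm\neq\emptyset$.  Let $\mO_k^\pm$ be the space of smooth CR functions of weight $k$ on $\oM_\pm$.
\begin{enumerate}
\item $\mO_0^\pm$ separates the orbits in $\oM_\pm$.
\item If $x\in\oM_\pm$ has isotropy of finite order $m$, then some $f\in\mO^\pm_{\pm m}$ is nonzero at $x$.
\item The spaces $\mO_k^\pm$ with $\pm k\geq0$ separate the points and the tangent vectors of $\oM_\pm$.
\item If there are no fixed points, then some $h_\pm\in\mO_1^\pm$ vanishes only on the orbits with nontrivial isotropy.
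\end{enumerate}
\end{lem}

\begin{proof}
Since $M$ is connected, $\hS_\pm$ has no compact components.  Hence each $\mL_k$ is holomorphically trivial on $\hS_\pm$ and has global sections with prescribed finite jets at finitely many points.  Near a component $N$ of $\{u=0\}$, a global section has the form $g(\zeta)w_\pm^{\varepsilon k}$ with $g$ smooth.  If $N$ is a torus, then $w_\pm\neq0$.  If $N$ is a circle, then $\varepsilon k=\pm k$.  Thus global sections of $\mL_k$ belong to $\mO_k^\pm$ when $\pm k\geq0$, and for all $k$ when there are no fixed points.  Together with~\eqref{eqn:slice}, this gives (1), (2) and (4).

The function in (2) is injective on the orbit of $x$, so points are separated.  At a point of $M_\pm$, choose $k$ with $\pm k>0$ and $k+q\equiv0\pmod m$.  Then $\lambda^{\pm m}$ and $\lambda^kz$ are local coordinates on $P_\pm$, and we take global sections with the same first jets.  At a point of $N$, take a holomorphic function $g$ on $\hS_\pm$ with $dg\neq0$ at the corresponding point, and a section of $\mL_{\pm1}$ which does not vanish there.  These are the functions $g(\zeta)$ and $g_1(\zeta)\eta^{\pm\varepsilon}$, where $g$ is a local diffeomorphism, $g_1$ is smooth and nonzero, and $\pm\varepsilon=1$ if $N$ is a circle.  Since $(\zeta,\eta)$ is an immersion, so is this pair.
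\end{proof}

By compactness, smooth CR functions which separate the points and the tangent vectors of $M$ include finitely many which embed $M$.  This already settles the first assertion of Theorem~\ref{thm:embed}.  If $u$ has no zeros, it is the theorem of Epstein and Lempert quoted in the introduction.  If $u$ has a zero but does not change sign, then $M=\oM_+$ or $M=\oM_-$, and Lemma~\ref{lem:half}(3) applies.

For the rest of this section $u$ changes sign.  Then $Z\neq\emptyset$, and the closure of every component of $M_\pm$ meets $Z$.  We first prove sufficiency.

\begin{prop}
\label{prop:sufficient}
If conditions (1), (2) and (3) of Theorem~\ref{thm:embed} hold, then $M$ is embeddable.
\end{prop}

\begin{proof}
The zeros of $h_\pm$, and the zeros and poles of $c$, lie on finitely many orbits.  Outside a finite subset of $\Sigma_+$ we may therefore define
\[ \ell=\log\lv h_+\rv-\log\lv c\rv-\log\lv h_-\rv\circ\sigma . \]
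This function is strictly superharmonic by~\eqref{eqn:curvature} and bounded below by~\eqref{eqn:bound}.  So it extends to a superharmonic function $\ell\colon\Sigma_+\to(-\infty,\infty]$.  It tends to zero at $\Gamma$.  The strong minimum principle gives
\begin{equation}
\label{eqn:positive}
\ell>0 \quad\text{on $\Sigma_+$} .
\end{equation}

Let $f\in\mO_k^+$ with $k\geq0$, and write $f=gh_+^k$ with $g$ meromorphic on $\Sigma_+$.  Outside finitely many orbits of $M_-$, define the CR function
\[ \tilde f=\bigl((gc^k)\circ\sigma^{-1}\bigr)h_-^k . \]
Then
\begin{equation}
\label{eqn:decay}
\lv\tilde f\rv\circ\sigma=e^{-k\ell}\lv f\rv .
\end{equation}
Thus $\tilde f$ is bounded, and it extends smoothly to all of $M_-$.  Near $\Gamma$, the function $(gc^k)\circ\sigma^{-1}$ is holomorphic on a smoothly bounded domain in $\hS_-$, is continuous up to the boundary, and has the smooth boundary values $f/h_-^k$.  By boundary regularity for the Dirichlet problem it is smooth up to $\Gamma$ as a function of $\zeta$.  Hence $\tilde f$ is smooth on $\oM_-$ and equals $f$ on $Z$.  Since $Z_{\bar1}u\neq0$ on $Z$, the CR equation determines the Taylor series of $f$ and of $\tilde f$ along $Z$ from these common values.  So $f$ and $\tilde f$ together form a smooth CR function on $M$.

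In the same way, $f=gh_-^k\in\mO_k^-$ with $k\leq0$ extends to $M$ by the function $(g\circ\sigma)c^{-k}h_+^k$ on $M_+$, whose modulus $e^{k\ell}\,\lv f\rv\circ\sigma$ is bounded.

By Lemma~\ref{lem:half}(3), these CR functions separate the tangent vectors of $M$, and they separate any two points which lie in the same half $\oM_\pm$.  Now let $x\in M_+$ and $y\in M_-$, with orbits $[x]$ and $[y]$.  If $\sigma[x]\neq[y]$, then $x$ and $y$ are separated by the extension of an element of $\mO_0^+$.  If $\sigma[x]=[y]$, choose $f\in\mO_k^+$ with $k>0$ and $f(x)\neq0$.  Then \eqref{eqn:positive}, \eqref{eqn:decay} and the lower semicontinuity of $\ell$ give $\lv\tilde f(y)\rv<\lv f(x)\rv$.
\end{proof}

It remains to prove necessity.  We use the theorem of Harvey and Lawson~\cite{HarveyLawson} in the following form.  A closed connected strictly pseudoconvex CR three-manifold $M\subset\bC^n$ bounds a unique bounded complex variety.  Its normalization is a connected Stein surface $V$ with finitely many singular points.  The union $\oV=V\cup M$ is compact, and near $M$ it is a smooth manifold with strictly pseudoconvex boundary $M$ which is immersed in $\bC^n$.

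Suppose that $M$ is embeddable.  The Fourier series of a CR embedding converges in $C^\infty$, so there is an embedding whose components each have a weight.  It is equivariant for a diagonal action on $\bC^n$.  By uniqueness the variety is invariant.  Hence the action lifts to $\oV$, and $X$ extends to a real holomorphic vector field which is smooth up to $M$.  Let $\Phi_s$ be the local flow of $JX$.  A holomorphic function $g$ of weight $k$ satisfies
\begin{equation}
\label{eqn:flow}
g\circ\Phi_s=e^{-ks}g .
\end{equation}

Take an invariant strictly plurisubharmonic defining function in a collar of $M$, and take its maximum with a small negative constant.  This gives a continuous invariant plurisubharmonic function $\rho$ on $\oV$ which is negative on $V$.  We may assume that $\theta=d^c\rho\rvert_M$.  The function $\rho$ is convex along the trajectories of $JX$, and
\begin{equation}
\label{eqn:convex}
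(JX)\rho=-u \quad\text{on $M$}, \qquad (JX)^2\rho=dd^c\rho(X,JX)>0 \quad\text{near $Z$} .
\end{equation}
Thus the trajectory of a point $x\in M_+$ enters $V$.  Either it stays in $V$ for all $s>0$, in which case we call $x$ \emph{trapped}, or it returns to $M$ at a first time $\ell(x)>0$.  By~\eqref{eqn:convex}, the point of return $\tau(x)$ lies in $M_-$, and the return is transverse.  We define trapped points of $M_-$ in the same way, using $-JX$.  Then $\ell$ is smooth and invariant, and $\tau$ is an equivariant diffeomorphism between the open sets of untrapped points in $M_+$ and $M_-$.  It also follows from~\eqref{eqn:convex} that points near $Z$ are untrapped, with return time $O(\lv u\rv)$.  So $\tau$ and $\tau^{-1}$ extend continuously to $Z$ by the identity, and $\ell$ extends by zero.

\begin{lem}
\label{lem:trapped}
If $M$ is embeddable and $u$ changes sign, then the action has no fixed points on $M$, and only finitely many orbits are trapped.
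\end{lem}

\begin{proof}
We claim that $V$ carries nonzero holomorphic functions of both negative and positive weight.  Let $x\in M_+$ be untrapped.  The map $\lambda=e^{-s+it}\mapsto e^{it}\Phi_s(x)$ sends the annulus $\{e^{-\ell(x)}<\lv\lambda\rv<1\}$ holomorphically to $V$.  If there were no functions of negative weight, then the pullback of every holomorphic function on $V$ would extend to the unit disc.  By the maximum principle, the holomorphic hull of the image of a fixed circle $\{\lv\lambda\rv=R\}$ would contain the images of all smaller circles.  These approach $M$, which is impossible because $V$ is Stein.  The argument for positive weights is the same.

Suppose that $M$ contains a circle of fixed points, with weight $\varepsilon$ on $H$.  An invariant collar of $M$ shows that $V$ has a smooth fixed point with weights $(0,\varepsilon)$.  Linearize the action there.  Since $V$ is irreducible, every nonzero holomorphic function of weight $k$ on $V$ then has $\varepsilon k\geq0$.  This contradicts the claim.

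Finally, let $g\neq0$ be holomorphic on $V$ and of negative weight.  Along a trapped trajectory from $M_+$, the function $\rho$ is convex and bounded, hence nonincreasing.  So for $s\geq1$ the trajectory stays in a compact subset of $V$, and \eqref{eqn:flow} forces $g$ to vanish along the whole trajectory.  Near any orbit of $M_+$, and for small fixed $s>0$, the function $g\circ\Phi_s$ is a holomorphic section of some $\mL_k$.  It is not identically zero, for otherwise $g$ would vanish on an open set.  Thus the trapped orbits have no accumulation point in $\Sigma_+$.  They stay away from $\Gamma$, so they are finite in number.  A function of positive weight gives the same conclusion for $M_-$.
\end{proof}

\begin{prop}
\label{prop:necessary}
If $M$ is embeddable and $u$ changes sign, then conditions (1), (2) and (3) of Theorem~\ref{thm:embed} hold.
\end{prop}

\begin{proof}
Condition (1) is part of Lemma~\ref{lem:trapped}.  The map $(y,r)\mapsto\Phi_{-r}(y)$ is a holomorphic local diffeomorphism, smooth up to the boundary, from its domain in $P_-$ to $\oV$.  It sends $(\tau(x),\ell(x))$ to $x$.  Hence $x\mapsto(\tau(x),\ell(x))$ is a CR map from the untrapped part of $M_+$ to $P_-$.  In other words, if $f$ is a local CR function of weight $k$ on $M_-$, then $e^{k\ell}f\circ\tau$ is CR.

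Taking $k=0$ shows that $\tau$ induces a biholomorphism $\sigma$ between the complements of finite sets in $\Sigma_+$ and $\Sigma_-$.  Both $\sigma$ and $\sigma^{-1}$ extend continuously to $\Gamma$ by the identity.  Hence $\sigma$ takes punctures to punctures and extends across them.  This proves (2).

Taking $k=1$ shows that
\[ c=\frac{h_+}{e^{\ell}\,h_-\circ\tau} \]
is meromorphic on $\Sigma_+$ away from the trapped orbits.  Its boundary value on $\Gamma$ is the clutching function.  Since $\ell>0$, it satisfies~\eqref{eqn:bound} with $C=1$.  The zeros of $h_-$ have finite order, so this inequality shows that $c$ has at worst poles at the trapped orbits.  This proves (3).
\end{proof}

Propositions~\ref{prop:sufficient} and~\ref{prop:necessary} complete the proof of Theorem~\ref{thm:embed}.

\section{The proof of Theorem~\ref{thm:concave}}
\label{sec:concave}

On the convex side, the annuli of Section~\ref{sec:embed} join $M_+$ to $M_-$ and force the two halves to match.  On the concave side we close the orbits of each half by discs.  The two families of discs meet only over $\Gamma$, where the errors~\eqref{eqn:munu} are flat.

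Let $E_\pm$ be obtained from $\{\pm r\geq0\}\subset P_\pm$ by adding a copy of $\Sigma_\pm$ at $r=\pm\infty$.  In the model~\eqref{eqn:slice} this means allowing $\lambda=\infty$ for $E_+$ and $\lambda=0$ for $E_-$.  Then $E_\pm$ is a complex surface, proper over $\Sigma_\pm$, with strictly pseudoconcave boundary $M_\pm$.  Its only singularities are cyclic quotient singularities on the added curve, over the finitely many orbits with nontrivial finite isotropy.  For a transverse action this is the usual disc bundle.

We next build a piece for each component $N$ of $\{u=0\}$.  Adding the point $\Imaginary\zeta=-\infty$ to $\{\Imaginary\zeta<\delta\}\subset\bC/2\pi\bZ$ gives a disc $D$ with coordinate $e^{-i\zeta}$.  By Lemma~\ref{lem:model}, the map $(\zeta,\eta)$ embeds $U$ as a smooth closed hypersurface in $D\times\bP^1$ lying over $\{\Imaginary\zeta\geq0\}$.  Over each point with $\Imaginary\zeta>0$, this hypersurface bounds an open annulus in $\bC^\ast$ if $N$ is a torus, and an open disc about $\eta=0$ if $N$ is a circle.  Let $W_N$ be the complement in $D\times\bP^1$ of these annuli or discs.  It is a smooth manifold with boundary $U$.  Its part over $\{\Imaginary\zeta>0\}$ has one component $W_N^\pm$ for each nonempty $U_\pm$.

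Set $(\mu,\nu)=(\mu_\pm,\nu_\pm)$ on $W_N^\pm$, and $(\mu,\nu)=(0,0)$ on the rest of $W_N$.  These functions are smooth in the interior of $W_N$, because the closures of $W_N^+$ and $W_N^-$ meet only along $N$.  They are smooth up to the boundary, because all of their derivatives tend to zero as $\Imaginary\zeta\to0$.  Give $W_N$ the almost complex structure whose $(0,1)$-vectors are spanned by
\begin{equation}
\label{eqn:structure}
\partial_{\bar\eta} \qquad\text{and}\qquad \partial_{\bar\zeta}+\mu\,\partial_\zeta+\nu\,\eta\partial_\eta .
\end{equation}
It is the product structure over $\{\Imaginary\zeta\leq0\}$.  It extends smoothly to $\eta=\infty$, since $\eta\partial_\eta$ is a holomorphic vector field on $\bP^1$.  The fields~\eqref{eqn:structure} commute, so the structure is integrable.  By~\eqref{eqn:munu}, the image of $Z_{\bar1}$ under $(\zeta,\eta)$ is
\[ (Z_{\bar1}\bar\eta)\,\partial_{\bar\eta}+(Z_{\bar1}\bar\zeta)\bigl(\partial_{\bar\zeta}+\mu\,\partial_\zeta+\nu\,\eta\partial_\eta\bigr) . \]
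Hence $W_N$ induces the given CR structure on $U$.

The map
\[ (x,r)\mapsto\bigl(\zeta(x),e^{\varepsilon r}\eta(x)\bigr) \]
identifies the part of $E_\pm$ over $U_\pm/S^1$ with $W_N^\pm$.  It is biholomorphic.  Indeed, a local solution of $L_\pm g=0$ with $dg\neq0$, together with $\eta e^{\gamma_\pm}$ or its reciprocal, gives holomorphic coordinates for~\eqref{eqn:structure}.  These pull back to the holomorphic functions $g\circ\zeta$ and $e^{\varepsilon r}w_\pm$ or its reciprocal.

Glue $E_+$, $E_-$ and the pieces $W_N$ by these maps, and call the result $W$.  Equivalently, cut every piece along $\{\Imaginary\zeta=\delta/2\}$ and join the resulting compact pieces along the cuts.  Thus $W$ is a compact complex surface with boundary $M$ and finitely many cyclic quotient singularities.  The Levi form of the boundary is nondegenerate, and the boundary is pseudoconcave along the dense set $M_+\cup M_-$.  So it is strictly pseudoconcave everywhere.  The circle acts on each piece, compatibly with the gluing, and the action lifts to the minimal resolution of $W$.  This resolution is the required filling. \qed

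\section{The proof of Corollary~\ref{cor:sharp}}
\label{sec:cor}

The first assertion is contained in Theorem~\ref{thm:embed}.  Suppose that $u$ changes sign and that $J$ is invariant and embeddable.  We perturb $J$ so that condition (2) of Theorem~\ref{thm:embed} fails.

Let $j$ be the complex structure of $\Sigma_+$, and choose a coordinate disc $\Delta=\{\lv z\rv\leq1\}\subset\Sigma_+$ consisting of free orbits.  Let $\chi$ be a smooth function which vanishes near $z=0$ and equals one for $\lv z\rv\geq1/2$.  For small $t$, the function
\[ z_t=z+t\chi(z)/z \]
is a local diffeomorphism.  Declaring it holomorphic on $\Delta$ defines a complex structure $j_t$ on $\Sigma_+$ which equals $j$ outside $\{\lv z\rv\leq1/2\}$.  Over $\Delta$ the bundle $H$ projects isomorphically to $T\Sigma_+$.  Hence $j_t$ lifts to an invariant CR structure $J_t$ which equals $J$ elsewhere, and $J_t\to J$ in $C^\infty$ as $t\to0$.

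Suppose that $J_t$ is embeddable.  Let $\sigma$ and $\sigma_t$ be the maps which Theorem~\ref{thm:embed} provides for $J$ and $J_t$.  Then $\phi=\sigma^{-1}\circ\sigma_t$ is a biholomorphism from $(\Sigma_+,j_t)$ to $(\Sigma_+,j)$ which is the identity on $\Gamma$.  By boundary uniqueness and analytic continuation, $\phi$ is the identity outside $\{\lv z\rv\leq1/2\}$.  In particular it preserves $\Delta$.  Both $z_t$ and $z\circ\phi$ are $j_t$-holomorphic on $\Delta$, so Stokes' theorem gives
\[ 0=\int_{\partial\Delta}z_t\,d(z\circ\phi)=\int_{\partial\Delta}\Bigl(z+\frac tz\Bigr)dz=2\pi it . \]
Therefore $J_t$ is not embeddable for any small $t\neq0$. \qed

\end{document}
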